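\documentclass{amsart}
\usepackage{amssymb}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\NS{\mathrm{NS}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Supersingular K3 surfaces which are not Zariski surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14G17, 14M20}
\keywords{K3 surface, Zariski surface, Artin invariant, foliation, non-symplectic group action}

\begin{abstract}
Katsura and Sch\"utt asked whether every supersingular K3 surface is a Zariski surface. We show that the answer is negative. In characteristic three, Zariski K3 surfaces depend on at most six moduli, so a very general supersingular K3 surface of Artin invariant $8$, $9$ or $10$ is not Zariski. The bound is sharp: we prove that every supersingular K3 surface of Artin invariant $7$ is Zariski, by means of a non-symplectic action of $\mu_3$. Together with a recent theorem of Zou, this gives unirational K3 surfaces which are not Zariski surfaces.
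\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$. It is called a \emph{Zariski surface} if there is a purely inseparable dominant rational map $\P^2\dashrightarrow X$ of degree $p$. Such an $X$ is unirational, hence supersingular \cite{Sh}. Its N\'eron--Severi lattice then has rank $22$ and discriminant $-p^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the Artin invariant. Artin and Shioda conjectured that all supersingular K3 surfaces are unirational. Katsura and Sch\"utt \cite{KS} asked whether they are even Zariski surfaces. We consider this question for $p=3$. The answer depends on $\sigma$ (Theorems \ref{T1} and \ref{T2}):
\smallskip

(I) $\sigma\le7$. Then every supersingular K3 surface of Artin invariant $\sigma$ is a Zariski surface.
\smallskip

(II) $\sigma\ge8$. Then the Zariski surfaces fill at most a countable union of subvarieties of dimension $\le6$ in the stratum of Artin invariant $\sigma$, which has dimension $\sigma-1$.
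\smallskip

Most of the paper is devoted to (II). A Zariski surface carries a foliation with rational quotient. We resolve its singularities (Lemma \ref{L:res}) and bound its number of moduli by the dimensions of two adjoint linear systems (Lemma \ref{L:def}). For $\sigma\ge8$ the N\'eron--Severi lattice contains only small root lattices. This controls the Zariski decomposition of one of the adjoint divisors (Lemma \ref{L:N}) and leaves eight numerical cases (Table \ref{Tab}). They are treated in the last section.

\section{Zariski K3 surfaces in characteristic three}

From now on $k$ has characteristic $3$. Let $\tau(X)$ be the least transcendence degree over $\F_3$ of an algebraically closed subfield of $k$ over which $X$ can be defined.

\begin{Theorem}[Small Artin invariants]\label{T1}
Every supersingular K3 surface over $k$ with $\sigma\le7$ is a Zariski surface.
\end{Theorem}

For $\sigma\le6$ this is due to Rudakov and Shafarevich \cite{RS2,RS3}. They found a quasi-elliptic fibration on $X$, and its base change by Frobenius is rational. We have not found the case $\sigma=7$ in the literature. It is proved in Section \ref{s:cusps}.

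\begin{Theorem}[Large Artin invariants]\label{T2}
If a K3 surface $X$ over $k$ is a Zariski surface, then $\tau(X)\le6$.
\end{Theorem}

The stratum of Artin invariant $\sigma$ has dimension $\sigma-1$ by \cite{Ar,Og}. Thus $\tau(X)\le\sigma-1$, with equality at its geometric generic points. So Theorem \ref{T2} needs proof only for $\sigma\ge8$, and it has the following consequence.

\begin{Corollary}
(a) Let $k$ be uncountable. A very general supersingular K3 surface of Artin invariant $\sigma$ is a Zariski surface if and only if $\sigma\le7$.

(b) If $k$ has transcendence degree at least $7$ over $\F_3$, there is a unirational K3 surface over $k$ which is not a Zariski surface.
\end{Corollary}

Part (b) uses the recent theorem of Zou \cite[Thm.~A]{Zo} that supersingular K3 surfaces with $\sigma\le9$ are unirational. Nothing else below depends on it.

In characteristic two, all supersingular K3 surfaces are Zariski \cite{RS2}. Katsura and Sch\"utt proved the same for supersingular Kummer surfaces if $p\not\equiv1\pmod{12}$ \cite{KS}. The closest negative result is that of Bragg and Lieblich \cite{BL2}: for $p\ge5$, no elliptic fibration on a very general supersingular K3 surface has a purely inseparable multisection. Their theorem rules out one way of constructing inseparable covers, whereas Theorem \ref{T2} concerns all inseparable covers of degree $p=3$.

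\begin{Remark}
We do not decide the question for $p\ge5$, for surfaces over $\overline\F_3$, or for inseparable covers of higher degree. The unirationality conjecture for $\sigma=10$ remains open.
\end{Remark}

For a lattice $\Lambda$, let $r_3(\Lambda)$ be the rank of its Gram matrix modulo $3$. It does not increase when we pass to a sublattice. By \cite{RS3}, $\NS(X)$ is the unique even $3$-elementary lattice of signature $(1,21)$ and discriminant $-3^{2\sigma}$. Hence $r_3(\NS(X))=22-2\sigma$, and
\begin{equation}\label{eq:r3}
\sigma\ge8\quad\Longrightarrow\quad r_3(\Lambda)\le6\ \text{ for all }\Lambda\subset\NS(X).
\end{equation}
Root lattices are taken negative definite. A root lattice has $r_3\ge\frac12\,\mathrm{rank}$, with equality only for sums of copies of $A_2$. Moreover $r_3(E_6)=5$ and $r_3(E_8)=8$. We fix a nonzero $2$-form $\omega$ on $X$, and recall that $H^0(X,T_X)=H^0(X,\Omega^1_X)=0$ \cite{RS1}.

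\section{K3 surfaces with seven cusps}\label{s:cusps}

In this section we prove Theorem \ref{T1}. The last step is an instance of Matsumoto's results on non-symplectic $\mu_p$-actions \cite{Ma}. For $3$-divisible configurations of cusps, compare \cite{KS2}.

Let $E=\sum_i(R_i+R_i')$ be a disjoint union of $A_2$-configurations of smooth rational curves on $X$.

\begin{Lemma}\label{L:log}
Suppose that a nonzero subspace of $H^0(X,\Omega_X^1(\log E))$ consists of closed forms and is stable under the Cartier operator. Then the lattice spanned by the components of $E$ has an overlattice of index $3$ in $\NS(X)$.
\end{Lemma}

\begin{proof}
A form in this space is determined by its residues. The Cartier operator takes their cube roots, so it is injective and has a nonzero fixed vector. This vector is of the form $df/f$. Modulo $3$, the divisor of $f$ is nonzero and supported on $E$.
\end{proof}

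\begin{proof}[Proof of Theorem \ref{T1}]
Let $\sigma=7$. By uniqueness,
\[
\NS(X)\cong T\oplus A_2^7,\qquad T=U(3)\oplus E_6^\vee(3),
\]
where $U$ is the hyperbolic plane. Choose $h\in T$ with $h^2>0$ which is orthogonal to no root outside $A_2^7$. After reflections and a change of sign, $h$ is nef. We obtain a divisor $E$ as above with seven connected components, spanning a primitive sublattice.

Consider the cup product on the $20$-dimensional space $H^1(X,\Omega^1_X)$. The classes $c_1(R_i)$ span a nondegenerate subspace of dimension $7$. The seven classes $c_1(R_i-R_i')$ span a totally isotropic subspace of its orthogonal complement, which has dimension $13$. So they are linearly dependent, and the residue sequence gives $H^0(X,\Omega^1_X(\log E))\ne0$. By Lemma \ref{L:log} this space contains a form $\eta$ which is not closed. Since $h^0(\cO_X(E))=1$, we may assume $d\eta=\omega$.

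Let $\bar X$ be the contraction of $E$. The vector field dual to $\eta$ under $\omega$ is a derivation of $\cO_{\bar X}$, and it acts nontrivially on $k\omega$. It generates a finite-dimensional commutative restricted Lie algebra. This algebra is spanned by nilpotent elements and by elements with $v^3=v$. Hence some $v$ with $v^3=v$ acts nontrivially on $k\omega$. It defines a non-symplectic action of $\mu_3$ on $\bar X$.

Let $\pi:\bar X\to Z$ be the quotient and $\tilde Z$ a resolution of $Z$. By Serre duality, $H^2(Z,\cO_Z)=H^2(\bar X,\cO_{\bar X})^{\mu_3}=0$, so $p_g(\tilde Z)=0$. The class $-\pi^*K_Z$ is twice the divisor of zeros of $v$ \cite{RS1}, so $\tilde Z$ has Kodaira dimension $\le0$. Moreover $\tilde Z$ is simply connected because $\pi$ is purely inseparable. By the classification of surfaces, $Z$ is rational. Since $k(X)$ has index $3$ in $k(Z)^{1/3}$, the surface $X$ is Zariski.
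\end{proof}

\section{Foliations}

We recall some facts from \cite{RS1,Ek}. A \emph{foliation} on a smooth surface is a saturated invertible subsheaf $T_\cF$ of the tangent sheaf which is closed under $v\mapsto v^3$. Its dual class is $K_\cF$. The functions killed by $T_\cF$ are the \emph{first integrals}; they form the function field of the quotient. A curve is \emph{invariant} if $T_\cF$ is tangent to it.

Let a local generator $v$ vanish to order $\nu\ge1$ at a point. Blowing up this point replaces $K_\cF$ by $K_\cF-\ell E$, where $E$ is the exceptional curve. If the leading term of $v$ is a multiple of $x\partial_x+y\partial_y$, then $\ell=\nu$ and $E$ is not invariant. Otherwise $\ell=\nu-1$ and $E$ is invariant. The point is \emph{radial} if the linear part of $v$ is a nonzero scalar. The singular scheme of $\cF$ has length $c_2-K\cdot K_\cF+K_\cF^2$, so the blow-up lowers this length by $\ell^2+\ell-1$.

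Resolution of foliations on surfaces goes back to Giraud \cite{Gi} and Hirokado \cite{Hi}. We need a precise form of it.

\begin{Lemma}\label{L:res}
A foliation on a smooth projective surface over $k$ becomes nonsingular after finitely many blow-ups at singular points. The centres can be partitioned into \emph{singles}, with $\ell\ge1$, and \emph{triples}, with $\ell=0,1,1$. The last two members of a triple are the only centres on the exceptional curve of the first or on its strict transforms. A centre with $\ell\geq 2$ which lies above the first member also lies above a second member.
\end{Lemma}

\begin{proof}
Consider a singular point with $\ell=0$, and write $v^3=\lambda v$. Then $\lambda$ is regular and $v(\lambda)=0$.

Suppose that the linear part of $v$ is not nilpotent. Then $\lambda$ is a unit, and formally we can rescale so that $v^3=v$. In eigencoordinates $v=x\partial_x-y\partial_y$, since the zero is isolated and not radial. The blow-up has two singular points. Both are radial and disappear when blown up.

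Suppose that the linear part is nilpotent. Choose coordinates with $v(x)=y$ and $v(y)=f\in(x,y)^2$, so $y\nmid f$. From $\lambda y=v^3(x)=yf_x+ff_y$ we get $y\mid f_y$. Thus $f$ has no term $xy$. The equation $v(\lambda)=0$ then shows that $f$ has no term $x^2$. The blow-up has one singular point, the origin of the chart $y=xu$, where
\[
v=xu\,\partial_x+(f/x-u^2)\,\partial_u,\qquad f/x\in(x^2,xu^2).
\]
This point has $\ell=1$. After the next blow-up, $x=uw$, the field $v/u$ has linear part $-u\partial_u+2w\partial_w$. So the first exceptional curve contains one more singular point, and it is radial.

Each single and each triple lowers the length of the singular scheme, so the process stops.
\end{proof}

For the rest of the paper, $X$ is a Zariski K3 surface with $\sigma\ge8$. The cubes in $k(\P^2)$ form a subfield of index $3$ in $k(X)$. It defines a foliation $\cF$ on $X$ with rational quotient. Let $L$ be its class $K_\cF$ on $X$. Let $S\to X$ be the resolution of Lemma \ref{L:res}, with $n$ centres, and let $E_i$ be the total transforms of the exceptional curves. We use the same letter for a class and its pull-backs. The canonical classes of $S$ and of the foliation on $S$ are
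\[
K=\sum E_i,\qquad \Phi=L-\sum\ell_iE_i.
\]

The quotient $\pi:S\to Y$ is finite of degree $3$, and $Y$ is a smooth rational surface. In suitable local coordinates $T_\cF=\langle\partial_x\rangle$, and $x^3,y$ are coordinates on $Y$. The field $\partial_y$ generates a foliation $\cG$ on $Y$, with quotient map $\rho:Y\to S^{(3)}$. We have
\begin{equation}\label{eq:can}
\pi^*K_Y=K+2\Phi,\qquad \pi^*T_\cG=\Phi-K,\qquad K_Y=\rho^*K_{S^{(3)}}+2T_\cG .
\end{equation}
As $Y$ is rational, $K+2\Phi$ is not effective. An invariant curve on $S$ is the pull-back of a curve on $Y$, and so is three times any other curve. In particular, intersection numbers of invariant curves on $S$ are divisible by $3$.

\begin{Lemma}\label{L:num}
We have $\sum(4\ell_i-1)=30$ and $L^2=6+\sum\ell_i(\ell_i-3)$.
\end{Lemma}

\begin{proof}
Put $s=\sum\ell_i=K\cdot\Phi$. We have $K^2=-n$ and $c_2(Y)=c_2(S)=24+n$. Since the foliation is nonsingular, $\Phi^2=s-24-n$. Noether's formula on $Y$ reads $12=\frac13(K+2\Phi)^2+24+n$, which gives $4s-n=30$. Finally $L^2=\Phi^2+\sum\ell_i^2$.
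\end{proof}

\begin{Lemma}\label{L:psef}
The class $L$ is pseudo-effective.
\end{Lemma}

\begin{proof}
The normal surface $X/\cF$ is $\Q$-factorial of Picard number $22$, and its canonical class pulls back to $2L$. By \cite[Thm.~1.1]{Ta}, the minimal model program runs on any $\Q$-factorial projective surface. If $L$ is not pseudo-effective, it ends with a Mori fibre space, of Picard number at most $2$. The contracted curves give a root lattice of rank at least $20$ in $\NS(X)$. This contradicts \eqref{eq:r3}.
\end{proof}

\section{Deformations}

In this section we bound $\tau(X)$ by deformation theory, in analogy with that of holomorphic foliations \cite{GM}. Put $\Gamma=K_Y-T_\cG$, so that $\pi^*\Gamma=2K+\Phi$, and let
\[
a=h^0(S,K+\Phi),\qquad b=h^0(Y,\Gamma).
\]

\begin{Lemma}\label{L:def}
We have $\tau(X)\le n/2+a+b$.
\end{Lemma}

\begin{proof}
First-order deformations of the foliated surface $S$ are locally trivial. Indeed, lift the coordinates $x,y$ and take the generator $v$ with $v(x)=1$. Then $v^3=0$, and $y-x\,v(y)+\frac12x^2v^2(y)$ is a lift of $y$ killed by $v$. So the deformation functor has a hull with tangent space $H^1(\Theta)$, where $\Theta=\{f\partial_x+g\partial_y:\partial_xg=0\}$. This sheaf is an extension of $T_\cG$ by $T_\cF$.

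Spread out $X$, a polarization, $S$ and $\cF$ over an integral $\overline\F_3$-variety $B$ on which $h^1(T_\cF)$ and $h^1(T_\cG)$ are constant. The image of $B$ in the moduli stack of polarized K3 surfaces has dimension at least $\tau(X)$. Hence there is a subvariety $B'$ of dimension $\tau(X)$ on which the moduli map is quasi-finite. Map the completion of $B'$ at a closed point to the corresponding hull. A trivial deformation of $S$ induces a trivial deformation of $X$, so the closed fibre of this map is Artinian. Therefore
\[
\tau(X)\le h^1(S,T_\cF)+h^1(Y,T_\cG).
\]

We have $h^0(T_\cF)=0$ because $X$ has no vector fields, and $h^0(T_\cG)=0$ by \eqref{eq:can} because $K_Y$ is not effective. Serre duality gives $h^2(T_\cF)=a$ and $h^2(T_\cG)=b$. Riemann--Roch and the proof of Lemma \ref{L:num} give
\[
\chi(T_\cF)=2+\frac{\Phi(\Phi+K)}2=-\frac{10+n}4,\qquad
\chi(T_\cG)=1-\frac{(\Phi-K)(2K+\Phi)}6=\frac{10-n}4 .
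\]
The lemma follows.
\end{proof}

The sections counted by $a$ and $b$ are twisted derivations. Taking their cubes restricts the two linear systems.

\begin{Lemma}\label{L:cube}
(a) The quotient of two nonzero sections of $K+\Phi$ is a first integral.

(b) Let $b\ge3$. There is a linear system $M$ on $S$ without fixed part such that one of the following holds:
\begin{enumerate}
\item[(i)] $2K+\Phi-3M$ is effective and $\dim M\ge b-2$;
\item[(ii)] $b=3$, the class $2K+\Phi-2M$ is effective, and $M$ is the pencil defined by a first integral which is not a cube in $k(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a rational vector field $\delta$ tangent to a foliation, write $\delta^3=q(\delta)\delta$. If $\delta^3=0$, Hochschild's formula gives
\begin{equation}\label{eq:H}
q(g\delta)=(\delta g)^2+g\,\delta^2g .
\end{equation}
So $q$ is a quadratic form over the field of first integrals. It takes regular values on regular sections of a nonsingular foliation.

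(a) Since $K+\Phi=T_\cF+\pi^*K_Y$, the form $q$ maps $H^0(K+\Phi)$ to $H^0(Y,2K_Y)=0$. Let $\delta$ and $g\delta$ be two sections, with $K_Y$ trivialized generically. Formula \eqref{eq:H} for $g$ and $g+1$ gives $\delta^2g=0$, and then $\delta g=0$.

(b) Since $\Gamma=T_\cG+\rho^*K_{S^{(3)}}$, the form $q$ maps $H^0(\Gamma)$ to $H^0(2K_{S^{(3)}})=k$. Trivialize $K_{S^{(3)}}$ generically by $\omega$, and choose a section $\delta\neq0$ with $q(\delta)=0$. Let $V$ be the space of $g\in k(Y)$ such that $g\delta$ is a section. By \eqref{eq:H}, we have $\delta^2g\in k$ for $g\in V$, and $\delta g\in k$ if $\delta^2g=0$. So $V_0=V\cap\ker\delta$ has codimension at most $2$. It consists of cubes of functions on $S$. If its codimension is at most $1$, we obtain (i).

Otherwise there are $t,g\in V$ with $\delta t=1$ and $\delta^2g=2$. Polarizing \eqref{eq:H} shows that $V_0=k$ and $\delta g+t\in k$. We may thus assume $\delta g=2t$. Then \eqref{eq:H} gives $g-t^2\in k$. Hence $V=\langle1,t,t^2\rangle$, which is (ii).
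\end{proof}

\section{Elliptic fibrations}

Foliations of degree zero on a genus one fibration are handled by a direct count.

\begin{Lemma}\label{L:ell}
Let $F$ be a general fibre of a genus one fibration on $X$.

(a) The curve $F$ is smooth and not invariant.

(b) If $L\cdot F=0$, then $\tau(X)\le6$.
\end{Lemma}

\begin{proof}
The fibres of a quasi-elliptic K3 surface give a root lattice of rank $20$, so $F$ is smooth by \eqref{eq:r3}. Let $u$ be a coordinate on the base and $J$ the Jacobian fibration. Then $J$ is a supersingular K3 surface with the same fibre types as $X$. We also use that the Jacobian of a rational elliptic surface is rational \cite[Ch.~5]{CD}.

(a) Suppose that $F$ is invariant. Then $Y$ is birational to the Frobenius twist of $X$ over $\P^1$. So the Frobenius twist $J'$ of $J$ is rational. The isogenous curves $J$ and $J'$ have the same conductor, of degree $f\le12$. By Ogg's formula the fibres of $X$ give a root lattice of rank $24-f$, and those of $J'$ one of rank $12-f$. By \eqref{eq:r3}, the first lattice is $A_2^6$ and $f=12$. Hence $J'$ has no reducible fibres, and $J$ has no fibre of type $I_3$. So $J$ has six fibres of type $IV$. In characteristic $3$ the discriminant vanishes to order at least $5$ at each of them, but it has degree $24$.

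(b) Now $\cF$ is everywhere transversal to $F$, and $k(X)=k(Y)(u)$. So $u^3$ defines an elliptic pencil on $Y$, and $J$ is the Frobenius base change of its Jacobian
\[
J_0:\quad y^2=x^3+a_2(t)x^2+a_4(t)x+a_6(t),\qquad \deg a_i\le i,\quad t=u^3 .
\]
Since $J$ is a K3 surface, this equation becomes non-minimal at some point, say $u=0$. Thus a translation $x\mapsto x+r(u)$ makes the three coefficients vanish to orders at least $2,4,6$ in $u$. We may assume $r(0)=0$. The conditions give $t\mid a_2$, $t^2\mid a_4$ and $t\mid a_6$. If $t^2\nmid a_6$, then $r$ has order one, and the coefficient of $u^5$ in $r^3+a_2r^2+a_4r+a_6$ forces $t^2\mid a_2$. So the $a_i$ vanish at $t=0$ to orders at least $(1,2,2)$ or $(2,2,1)$.

Either condition defines a linear space of dimension $10$. It is preserved by a $5$-dimensional group of coordinate changes, generated by the M\"obius transformations fixing $0$, by rescaling, and by the translations $x\mapsto x+r_1t+r_2t^2$. The stabilizer of $J_0$ is finite, since otherwise a group of positive dimension would act on the K3 surface $J$. Hence $\tau(J)\le5$.

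Finally $X$ is given by a class in $\mathrm{Br}(J)$. This group is a quotient of $\mathbb G_a(k)$, compatibly with extensions of algebraically closed fields (\cite[\S4]{Ar}, \cite[Thm.~2.2.6]{BL1}). Therefore $\tau(X)\le\tau(J)+1$.
\end{proof}

We may therefore assume from now on:
\begin{equation}\label{eq:LF}
L\cdot F\ne0\ \text{ for every genus one fibration on }X.
\end{equation}

\section{Zariski decomposition}

In this section we study the adjoint class $2K+\Phi$. Such classes were used over $\mathbb C$ by Pereira and Svaldi \cite{PS}.

Let $I$ consist of the centres with $\ell\ge3$ and all centres below them. Let $X_1\to X$ be the blow-up of the centres in $I$, with canonical class $K_1$ and foliation class $\Phi_1$. Put
\[
D=2K_1+\Phi_1=L-\sum_{i\in I}(\ell_i-2)E_i .
\]
The classes $2K+\Phi$ and $K+\Phi$ push forward to $D$ and $D-K_1$.

Suppose that $D$ is not pseudo-effective. Then $a=b=0$, and $I\neq\emptyset$ by Lemma \ref{L:psef}. In the sum $\sum(4\ell_i-1)=30$, one centre contributes at least $11$, each single at least $3$, and each triple $5$. So $n\le12$, and $\tau(X)\le6$ by Lemma \ref{L:def}. Hence we may assume that $D$ is pseudo-effective. Let $D=P+N$ be its Zariski decomposition.

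Let $R\subset X_1$ be an integral curve of arithmetic genus $g$ with $R^2=-d<0$. Let $m_j$ be its multiplicities at the centres $j\notin I$, and put $w=\sum\ell_jm_j$. Let $c$ be the number of these centres with $m_j>0$, and let $t$ be the number of radial points of $X_1$ on $R$.

\begin{Lemma}\label{L:R}
(a) If $R$ is not invariant, then $D\cdot R\ge3d-4+4g$.

(b) If $R$ is invariant, then $d+\sum m_j^2\equiv0\pmod3$ and $D\cdot R\ge2d-6+3g+w$, with equality if $g=0$. If moreover $g\le1$, then $w\ge(c+t)/2$.

(c) If $(d,g)=(1,0)$, then $D\cdot R\ge1$.

(d) If $D\cdot R<0$, then $D\cdot R=-1$ and $R$ is an invariant smooth rational $(-2)$-curve. It contains exactly one singular point of $\cF$, and this point is radial.
\end{Lemma}

\begin{proof}
We have $K_1\cdot R=2g-2+d$.

(a) Applying $v$ to a local equation of $R$ gives a nonzero section of $\cO_R(\Phi_1+R)$. So $\Phi_1\cdot R\ge d$.

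(b) The strict transform $\tilde R\subset S$ is the pull-back of an integral curve on $Y$. This gives the congruence. Adjunction on $Y$ and \eqref{eq:can} give $\Phi\cdot\tilde R\ge-2-p_a(\tilde R)$, with equality if $g=0$. Since $\Phi_1\cdot R=\Phi\cdot\tilde R+w$, the inequality follows.

Let $g\le1$, so that all $m_j\le2$. Suppose that $R$ passes through the first member of a triple outside $I$. The curve $\tilde R$ meets the invariant exceptional curve of that centre with multiplicity divisible by $3$. So $R$ also passes through another member of the triple. This gives $w\ge t+(c-t)/2$.

(c) Here $R$ is the exceptional curve of a maximal element of $I$. So $D\cdot R=\ell-2\ge1$.

(d) By (a) and (c), $R$ is invariant. By (b) we have $g\le1$. If $g=1$, then $d=1$ and $w=c=0$, against the congruence. So $g=0$, $d=2$ and $w\le1$, whence $c=w=1$. The exceptional curve of this one centre meets $\tilde R$ transversally, so it is not invariant. Hence the centre is radial.
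\end{proof}

We call the curves in (d) \emph{bad}, and their radial points \emph{used}. Let $r$ be the number of used points. Bad curves lie in the support of $N$, so they span a negative definite lattice. Since intersection numbers of invariant curves on $S$ are divisible by $3$, two bad curves meet exactly when they have the same used point. So the bad curves form disjoint configurations $A_1$ and $A_2$, one for each used point.

It can happen that a non-invariant $(-2)$-curve $R$ in the support of $N$, with $D\cdot R=2$, joins one $A_1$ and two $A_2$'s to a configuration $E_6$. These $E_6$'s and the remaining $A_1$'s and $A_2$'s will be called \emph{blocks}. They are pairwise disjoint, because a connected Dynkin diagram has at most one branch point, of valence three.

\begin{Lemma}\label{L:N}
The divisor $N$ is supported on the blocks, with coefficients
\[
A_1:\ \tfrac12,\qquad A_2:\ (1,1),\qquad E_6:\ (2,3,3,3,2;\,2),
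\]
where the last entry belongs to the short arm. In particular, the components of $N$ are orthogonal to $K_1$, and $-N^2\le2r$. If $I=\emptyset$, then $-N^2\le12$.
\end{Lemma}

\begin{proof}
Let $N'$ be the divisor described. It has the same degree as $D$ on each curve in a block. So it suffices to prove $D\cdot R\ge N'\cdot R$ for every other curve $R$ in the support of $N$. Let $-\nu$ be the square of the orthogonal projection of $R$ to the span of the blocks. Then $\nu<d$.

For the three blocks, the inverse Cartan matrices have positive entries and diagonals
\[
\tfrac12,\qquad(\tfrac23,\tfrac23),\qquad(\tfrac43,\tfrac{10}3,6,\tfrac{10}3,\tfrac43;\,2).
\]
Hence $N'\cdot R\le\frac32\nu$. If $R$ is invariant, its intersection number with a bad curve is congruent modulo $3$ to its multiplicity at the used point. The same matrices then give $N'\cdot R\le\nu$. Note that $N'\cdot R\in\frac12\Z$.

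Let $R$ be non-invariant. By Lemma \ref{L:R}(a),(c), the inequality can fail only if $d=2$, $g=0$, $D\cdot R=2$ and $N'\cdot R=\frac52$. Then $R$ joins a block $A_1$ either to two blocks $A_2$, or to the end of a long arm of a block $E_6$. The first is excluded by the definition of blocks. The second gives a configuration $E_8$. A connected configuration of smooth rational $(-2)$-curves on $X_1$ is either exceptional over $X$ or disjoint from the exceptional locus. But $E_8$ embeds neither in $\langle-1\rangle^{|I|}$ nor, by \eqref{eq:r3}, in $\NS(X)$.

Let $R$ be invariant, and suppose $D\cdot R<N'\cdot R$. Since $R$ is not bad, it meets a block. Moreover $D\cdot R\le d-1$, so
\[
d+3g+w\le5 .
\]
If $R$ contains no used point, then $\nu\ge\frac92$. So $d=5$ and $w=c=0$, against the congruence in Lemma \ref{L:R}(b). Hence $t\ge1$. If $g=1$, then $d=w=c=1$, and the congruence fails again. Hence $g=0$, and $d\ne1$ by Lemma \ref{L:R}(c). The conditions $3\mid d+c$ and $w\ge(c+t)/2$ leave three cases.
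\begin{itemize}
\item $(d,c)=(2,1)$. Then $R$ is bad.
\item $(d,c)=(2,4)$. Then $t\le2$ and $D\cdot R=1$. As $\nu<2$, the curve $R$ meets only blocks $A_1$, transversally at their used points. So $N'\cdot R\le1$.
\item $(d,c)=(3,3)$. Then $t=1$ and $D\cdot R=2$. As $\nu<3$, the curve $R$ meets the blocks only in one used point, transversally to each curve. So $N'\cdot R\in\{\frac12,2\}$.
\end{itemize}
Each case is a contradiction, so $N=N'$.

The three kinds of blocks contribute $\frac12$, $2$ and $6$ to $-N^2$. They contain $1$, $1$ and $3$ used points, and have $r_3=1$, $1$ and $5$. This gives the two bounds.
\end{proof}

Put
\[
A=P^2,\qquad \lambda=K_1\cdot P=\sum_{i\in I}(\ell_i-2),\qquad \alpha=A-\lambda .
\]
Call a centre \emph{free} if it lies outside $I$, has $\ell\in\{1,2\}$, and is not used. Let $f$ be the number of free centres. Lemmas \ref{L:num} and \ref{L:N} give
\begin{equation}\label{eq:A}
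0\le A\le6+\sum_{i\in I}(\ell_i-4)-2f,\qquad \alpha\le6-2(|I|+f).
\end{equation}

Suppose that there are $m$ triples, $m'$ singles with $\ell=1$, and $e$ singles with $\ell\ge2$. Let $\Sigma$ be the sum of $\ell$ over the last group. By Lemma \ref{L:res}, each triple has either two free members or at least two members in $I$. Hence
\[
A\le A_0:=6-4m+\Sigma-4e,\qquad \lambda\le\Sigma-2e,\qquad |I|+f\ge2m+e .
\]
More precisely, the bound $A_0$ drops by $2$ for each free single with $\ell=1$, by $3$ for each single in $I$ with $\ell=1$, and by at least $3$ for each triple meeting $I$. Lemma \ref{L:num} says $5m+3m'+4\Sigma-e=30$.

If $e=0$, then $I=\emptyset$, $m=0$ and $m'=10$. So $L^2=-14$ and $A\le-2$ by Lemma \ref{L:N}, which is impossible. The remaining solutions with $A_0\ge0$ are listed in Table \ref{Tab}.

\begin{table}[ht!]
\[
\begin{array}{c||c|c|c|c||c|c}\hline
\text{case}&e&\Sigma&m&m'&n&A_0\\\hline\hline
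1&1&7&0&1&2&9\\
2&2&8&0&0&2&6\\\hline
3&1&4&0&5&6&6\\
4&2&5&0&4&6&3\\
5&1&5&1&2&6&3\\
6&2&6&1&1&6&0\\\hline
7&3&6&0&3&6&0\\
8&1&2&1&6&10&0\\\hline
\end{array}
\]
\caption{Numerical types of foliations for $\sigma\ge8$}\label{Tab}
\end{table}

\section{Adjoint linear systems}

In this section we finish the proof of Theorem \ref{T2}. By Lemma \ref{L:def}, it suffices to show $a+b\le6-n/2$.

\begin{Lemma}\label{L:78}
In case 7 we have $a,b\le1$. Case 8 does not occur.
\end{Lemma}

\begin{proof}
In both cases $I=\emptyset$ and $A=A_0=0$. So there is no block $A_1$, and $r=m'$. Thus $P$ is an integral nef class of square zero on $X$. If $P\ne0$, it defines a genus one fibration with $L\cdot F=0$, contrary to \eqref{eq:LF}. So $L=N$, and $a,b\le h^0(N)=1$.

In case 8 we have $r=6$, so by \eqref{eq:r3} the blocks are six $A_2$'s. The foliation is generated by a rational vector field $v$ with simple poles along $N$ and only isolated zeros elsewhere. Since the components of $N$ are invariant, the form $\eta$ dual to $v$ has logarithmic poles. There are constants $c_1,c_2$ with $v^3=c_1v$ and $d\eta=c_2\omega$. The Lie derivative of $\omega$ along $v$ is $d\eta$, so $c_2^3=c_1c_2$.

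If $c_1\ne0$, every zero of $v$ has a non-nilpotent linear part. Then no centre has $\ell=2$, which is false. So $c_1=c_2=0$ and $\eta$ is closed. Its image under the Cartier operator again annihilates $T_\cF$, so it is a constant multiple of $\eta$. By Lemma \ref{L:log}, $\NS(X)$ contains a lattice of rank $12$ and discriminant $3^4$. This lattice has $r_3\ge8$, contradicting \eqref{eq:r3}.
\end{proof}

We now assume that we are in one of the cases 1--6. A linear system on $X_1$ without fixed part has class $hH$, where $H$ is an integral curve which moves. If the system is composed with a pencil, then $h$ is at least its dimension. For such a curve $H$ put
\[
x=P\cdot H\in\tfrac12\Z,\qquad \kappa=K_1\cdot H,\qquad\text{so that}\qquad 2p_a(H)-2=\kappa+H^2 .
\]
The numbers $x$, $\kappa$ and $H^2$ are nonnegative. If $p_a(H)=1$, then $H$ is the fibre of a genus one fibration on $X$.

By Lemma \ref{L:N}, an effective divisor in the class $D-hH$ or $D-K_1-hH$, with $h\geq0$, has degree at most that of $N$ on each component of $N$. So it contains $N$. Intersecting with $P$ and $H$, we obtain
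\begin{align}
D-hH\ \text{effective}&\ \Longrightarrow\ A\ge hx,\quad x\ge hH^2,\label{eq:e1}\\
D-K_1-hH\ \text{effective}&\ \Longrightarrow\ \alpha\ge hx,\quad x\ge\kappa+hH^2.\label{eq:e2}
\end{align}

\begin{Lemma}\label{L:pencil}
(a) If $p_a(H)=1$, then $D-3H$ is not effective.

(b) If $H^2=0$, $h\ge3$ and $D-hH$ is effective, then $h\le\lambda+|I|\,A/(4h)$.

(c) Suppose that $I$ consists of one point $z$, that $p_a(H)=2$ and $\kappa>0$, and that $H$ is a general member of a pencil defined by a first integral. Then $\ell_z\le3$.
\end{Lemma}

\begin{proof}
(a) Suppose that $D-3H$ is effective. If $x=0$, then $P$ is a positive multiple of $H$. Then $L\cdot H=N\cdot H=0$, contrary to \eqref{eq:LF}. So $x\ge\frac12$, and $A\ge\frac32$ by \eqref{eq:e1}. Table \ref{Tab} and the drops of $A_0$ listed before it now show that no triple meets $I$, and that
\[
3|I|+\sum_{j\text{ a free single}}(2\ell_j-1)\le6 .
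\]
We have
\[
K+2\Phi=2D-3K_1-\sum_{j\notin I}(2\ell_j-1)E_j ,
\]
and $2D-6H-2N$ is effective. The divisor $2N$ contains the $E_j$ of the used points. The contribution of a triple is the strict transform of its first exceptional curve, so it is effective. There remain at most six terms $E_j$, counted with multiplicity, and each is contained in a fibre. So $K+2\Phi$ is effective, a contradiction.

(b) By (a) we have $\kappa\ge2$. If $x=0$, then $P\equiv h'H$ with $h'\ge h$, and $\lambda=h'\kappa\ge h$. Let $x>0$. By the Hodge index theorem, the Gram determinant of $P,H,K_1$ is nonnegative:
\[
|I|\,x^2+2x\kappa\lambda-A\kappa^2\ge0 .
\]
With $A\ge hx$ and $\kappa\geq2$ this gives $h\le\lambda+|I|\,x/4$, and the claim follows.

(c) Let $s_0,s_1$ span the pencil on $X$. The form $s_1ds_0-s_0ds_1$ annihilates $T_\cF$, so $\ell_z$ is at most its order at $z$. If $\kappa=1$, two general members are smooth at $z$ and meet there with multiplicity at most $2$. The order is then at most $2$. If $\kappa=2$, then $H^2=0$, so the leading terms of $s_0,s_1$ are coprime quadratic forms. Their quotient is separable, so the order is $3$.
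\end{proof}

\begin{Lemma}\label{L:a}
We have $a\le1$.
\end{Lemma}

\begin{proof}
Suppose $a\ge2$. By Lemma \ref{L:cube}(a), the moving part $M$ of $|K+\Phi|$ is defined by first integrals, so it is pulled back from $Y$. Let $hH$ be its class on $X_1$.

Suppose $p_a(H)=1$. By Lemma \ref{L:ell}(a), a first integral which is constant on the fibres is a cube. So $h\ge3$, against Lemma \ref{L:pencil}(a). Hence $\kappa+H^2\ge2$, and \eqref{eq:e2} gives $\alpha\ge hx\ge2h$. By \eqref{eq:A} we have $|I|+f\le2$. In particular $m=0$ and $\alpha\le4$.

Suppose that no free centre has $\ell=1$. Then on $S$
\[
2P=2\pi^*\Gamma-2\Bigl(N+\sum_{j\text{ used}}E_j\Bigr).
\]
By Lemma \ref{L:N}, the last term is an integral divisor in which all non-invariant curves have coefficients divisible by $3$. So $2P$ is pulled back from $Y$, and $2hx=2P\cdot M\in3\Z$. It follows that $hx=3$ and $|I|+f=1$. If instead some free centre has $\ell=1$, then $|I|=f=1$ and $hx=2$.

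In both situations $h=1$, $x\le3$ and $e=1$, and $I$ is one point $z$ with $\ell_z\in\{4,7\}$. By \eqref{eq:e2} we have $\kappa+H^2\le3$, so $p_a(H)=2$. Lemma \ref{L:pencil}(c) forces $\kappa=0$ and $H^2=2$. But $A=\alpha+\ell_z-2\ge x+2$. The Hodge index theorem gives $x^2\ge2A\ge2x+4$, which is false for $x\le3$.
\end{proof}

\begin{Lemma}\label{L:b}
If $n=2$, then $b\le4$. If $n=6$, then $a+b\le3$.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:a} we may assume $b\ge3$. Let $M$ be the system of Lemma \ref{L:cube}(b), pushed forward to $X_1$.

Consider alternative (i). Then $9M^2\le A\le9$. Since $X$ is not rational, $M$ is composed with a pencil. So $D-hH$ is effective for some $h\ge3(b-2)$, and $A\ge h^2H^2$.

Let $n=2$ and $b\ge5$. Then $h\ge9$ and $H^2=0$, while $\lambda\le5$ and $|I|\,A\le18$. This contradicts Lemma \ref{L:pencil}(b).

Let $n=6$. Then $H^2=0$. Table \ref{Tab} and the drops of $A_0$ give $|I|\,A\le6$, so $h\le\lambda+\frac12$. This leaves only case 5, with $h=\lambda=3$ and $b=3$. If $a=1$, then \eqref{eq:e2} gives $x\ge\kappa\ge2$, and so $A\ge6>A_0$. Hence $a=0$.

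Consider alternative (ii). Here $b=3$, so we only have to exclude $n=6$ with $a=1$. The class $D-2H$ is effective, and $H$ is a general member of a pencil of invariant curves. By Lemma \ref{L:ell}(a) we have $\kappa+H^2\ge2$. By \eqref{eq:e1} and \eqref{eq:e2},
\[
A\ge2x,\qquad x\ge\max(2H^2,\kappa)\ge2 .
\]
So we are in case 3, and $I$ is one point $z$ with $\ell_z=4$. Moreover $x\le3$ and $H^2\le1$. Lemma \ref{L:pencil}(c) excludes $p_a(H)=2$. There remains $H^2=1$, $\kappa=x=3$ and $A=6$. Then $P+2K_1$ and $H+3K_1$ both have square $10$, and their product is $9$. This contradicts the Hodge index theorem.
\end{proof}

By Lemmas \ref{L:78}, \ref{L:a} and \ref{L:b}, we have $n/2+a+b\le6$ in every case. Lemma \ref{L:def} gives $\tau(X)\le6$, and Theorem \ref{T2} is proved. \qed

\end{document}
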